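\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Functional Large Deviations at All Sublinear Speeds for Infinitely
Divisible Processes Driven by Null-Recurrent Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Poisson system of weighted particles move according to a null-recurrent
Markov chain whose return time has tail index $\alpha\in(0,1)$. A weighted
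functional of their positions is a stationary infinitely divisible process with
long memory. When the weights have tails of order $\exp(-x^p)$,
$0<p\le\infty$, we prove a functional large deviation principle for its partial
sums at every sublinear speed. The earlier principle of Ghosh covers
$p>1/\alpha$ and speeds up to the wandering rate of the chain. We remove its
structural assumptions on the state space and show that $p=1/\alpha$ is a sharp
threshold. Below the threshold the Gaussian regime ends early and gives way to
an explicit non-convex rate function, even if the marginals have all exponential
moments. We also treat the transition between these two regimes, the threshold
itself (for power-law return times), and the deviations beyond the linear scale.
\end{abstract}

\section{Introduction}

A probability law is infinitely divisible (ID) if it has convolution roots of
all orders, and a process is ID if all its finite dimensional laws are. Apart
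from a Gaussian component, such a process is a superposition of a Poisson
family of paths. Its memory is long when the individual paths keep coming back.

A basic model of this kind is a system of independent particles. The $i$th
particle has a fixed weight $W_i$ and a position $Z_{i,k}$, which follows a
null-recurrent Markov chain. The system starts in Poisson equilibrium, the
weights have L\'evy measure $\rho$, and we observe the centered version of
\[
 X_k=\sum_i W_i\,f(Z_{i,k}),\qquad k\ge1 .
\]
We study the large deviations of the path of partial sums of $(X_k)$. Random
elements $Y_n$ of a topological space satisfy the \emph{large deviation
principle} (LDP) with speed $b_n$ and lower semicontinuous rate function $I$ if
\[
 \liminf_{n\to\infty}\frac1{b_n}\log P(Y_n\in O)\ge-\inf_OI,\qquad
 \limsup_{n\to\infty}\frac1{b_n}\log P(Y_n\in F)\le-\inf_FI
\]
for open $O$ and closed $F$. The rate function is \emph{good} if its level sets
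are compact.

Suppose the return time of the chain has tail index $\alpha\in(0,1)$. Up to time
$n$, about $w_n\approx n^{1-\alpha}$ particles visit a given finite set, and each
does so about $\gamma_n\approx n^\alpha$ times. For unit weights, large deviations
at speed $w_n$ were found by \citet{CG} for random walks and by \citet{Lee} for
regularly varying Markov processes; see also \citet{Be} and, for a recent result
with interaction, \citet{ST}. For weighted particles the closest work is
\citet{Gh}, who gave a functional LDP at speed $w_n$ and a moderate deviation
principle at smaller speeds. That paper requires a partition of the state space
with four regularity properties, strong exponential moments for $f$ along an
excursion, and a growth condition which amounts to
$\rho(|z|>x)\le\exp(-x^p)$ for large $x$ and some $p>1/\alpha$. For the simple
random walk, its LDP allows only functions $f$ supported at one point.

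We obtain the LDP for all speeds $1\ll b_n\ll n$ and all Weibull exponents
$p\in(0,\infty]$. The results are as follows.
\begin{enumerate}[(i)]
\item For $p>1/\alpha$, the two principles of \citet{Gh} hold with no partition
and under a much weaker condition on $f$. For random walks on $\mathbb Z$, every
summable $f$ with nonzero sum is allowed.
\item They persist at $p=1/\alpha$ when the return time has an exact power tail,
although the limiting cumulant function is then no longer finite everywhere.
\item For $p\ge1/\alpha$ and $b_n\gg w_n$ there is a third regime. Its rate
function is a weighted $L^{1/(1-\alpha)}$ norm of the derivative.
\item For $p<1/\alpha$ the LDP at speed $w_n$ breaks down. Large deviations are
then produced by at most two particles, one of each sign, and the rate function
is explicit and non-convex. We also find the rate function at the transition
from the Gaussian regime.
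\end{enumerate}

Several ingredients come from earlier work. The limiting law of one particle is
the delayed Mittag-Leffler process which \citet{OS} used for functional central
limit theorems with heavy tailed weights. Moderate deviations for the occupation
time of a single chain are due to \citet{GZ}, \citet{Ch} and \citet{ChG}; we prove
the versions that we need, under the infinite stationary measure. The transition
from Gaussian behavior to one big jump for i.i.d.\ Weibull variables goes back to
\citet{Na}, and we use the truncation method of that theory; see \citet{BKLP} and,
for random vectors, \citet{GPT}. A competition between a large weight and a large
local time also occurs for random walk in random scenery \citep{GHK}. For i.i.d.\
Weibull sums the optimal paths are discontinuous \citep{BBRZ}. Here the
exceptional particle spreads its contribution over time, and the LDP holds in the
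uniform topology with a good rate function for every $p>0$.

Section \ref{sec:back} collects background material. The model and the theorems
are in Section \ref{sec:main}, the proofs in Section \ref{sec:proofs}, and two
examples in Section \ref{sec:ex}.

\section{Notation and Background}\label{sec:back}

\subsection{Poisson Integrals}
Let $\Pi$ be a Poisson random measure with intensity $\mu$, and put
$e_2(x)=e^x-1-x$, so that $0\le e_2(x)\le x^2e^{x_+}$. For real $y\in L^2(\mu)$
the compensated integral $\int y\,d(\Pi-\mu)$ has variance $\int y^2d\mu$. If $y$
is also bounded, its logarithmic moment generating function is
$\lambda\mapsto\int e_2(\lambda y)\,d\mu$. We need the following Poisson form of
an inequality of \citet{PS}.

\begin{lemma}\label{lem:conc}
Let $y$ be bounded and square integrable, with values in a finite dimensional
normed space, and let $\Xi=\int y\,d(\Pi-\mu)$. For $\lambda>0$,
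\[
 \log E\exp\{\lambda(\|\Xi\|-E\|\Xi\|)\}\le\int e_2(\lambda\|y\|)\,d\mu .
\]
\end{lemma}
\begin{proof}
Mark the points of $\Pi$ with independent uniform times in $[0,1]$, so that
$\Xi=\Xi_1$ for a L\'evy process $(\Xi_t)$. The function
$u_t(x)=E\|x+\Xi_1-\Xi_t\|$ is $1$-Lipschitz. By the Clark--Ocone formula
\citep{LP}, $\|\Xi\|-E\|\Xi\|$ is the stochastic integral of
$K_t=u_t(\Xi_{t-}+y)-u_t(\Xi_{t-})$ against the compensated marked measure. Hence
$\exp\{\lambda(\|\Xi\|-E\|\Xi\|)-\iint e_2(\lambda K_t)\,dt\,d\mu\}$ is the terminal
value of a nonnegative local martingale started at $1$. Finally,
$|K_t|\le\|y\|$ gives $e_2(\lambda K_t)\le e_2(\lambda\|y\|)$.
\end{proof}

\subsection{Large Deviations in Path Spaces}
Let $\cC$ be the space of continuous functions on $[0,1]$ that vanish at $0$, with
the uniform norm $\|\cdot\|$. It embeds in $\cX=\R^{\mathbb Q\cap(0,1]}$, which
carries the product topology. Let $\cT$ be the linear span of the functions
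$1_{(0,t]}$ with $t$ rational. The pairing $\ip{1_{(0,t]}}{\xi}=\xi(t)$ identifies
$\cX$ with the algebraic dual of $\cT$, and a star denotes the Legendre transform
for this pairing. We use the following standard facts from \citet[Section 2.3 and
Chapter 4]{DZ}.
\begin{enumerate}[L1.]
\item If $b_n^{-1}\log Ee^{b_n\ip{\psi}{Y_n}}\to L(\psi)$ on $\cT$, with $L$ finite
and G\^ateaux differentiable, then $(Y_n)$ satisfies the LDP in $\cX$ with good
rate function $L^*$.
\item The upper bound holds in $\cX$ if each coordinate is exponentially tight and,
whenever $t<I(\xi)$, some neighborhood of $\xi$ has probability at most
$e^{-b_n(t+o(1))}$. In particular, suppose that
$\limsup b_n^{-1}\log Ee^{b_n\ip{\psi}{Y_n}}\le L(\psi)<\infty$ on an absorbing set
$\mathcal D\subset\cT$. Then the upper bound holds with
$I(\xi)=\sup_{\psi\in\mathcal D}\{\ip\psi\xi-L(\psi)\}$.
\item If $(Y_n)$ satisfies the LDP in $\cX$ and is exponentially tight in $\cC$, then
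the rate function is infinite outside $\cC$, and the LDP holds in $\cC$ with the
same, good, rate function.
\item If two independent sequences satisfy the LDP with good rate functions, their
sum satisfies it with the infimal convolution of the two, which is again good.
\end{enumerate}

\subsection{The Delayed Mittag-Leffler Process}
Fix $\alpha\in(0,1)$ and let $U$ be the inverse of the subordinator with Laplace
exponent $s^\alpha$. Define a finite measure $\nu$ on $\cC$ by
\[
 \int\Phi\,d\nu=\frac1{\Gamma(1-\alpha)}\int_0^1x^{-\alpha}\,
 E\,\Phi\big(U((\cdot-x)_+)\big)\,dx .
\]
The subordinator has potential density $t^{\alpha-1}/\Gamma(\alpha)$, whose
convolution with $x^{-\alpha}/\Gamma(1-\alpha)$ equals $1$. Hence under $\nu$ the
$k$th moment measure of $d\ell$ has density
$\prod_{i=2}^k(t_i-t_{i-1})^{\alpha-1}/\Gamma(\alpha)$ on $\{t_1<\dots<t_k\}$. In
particular,
\begin{equation}\label{eq:V}
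\begin{gathered}
 \cV(\psi):=\int\ip\psi\ell^2\,\nu(d\ell)=\frac1{\Gamma(\alpha)}
 \int_0^1\!\!\int_0^1\frac{\psi(s)\psi(t)}{|t-s|^{1-\alpha}}\,ds\,dt,\\
 \int\ell(1)^k\,\nu(d\ell)=\frac{k!}{\Gamma(2+(k-1)\alpha)} .
\end{gathered}
\end{equation}

\subsection{Conventions}
We write $x_\pm=\max(\pm x,0)$ and $\|\cdot\|_s$ for the norm of $L^s[0,1]$. We set
$0/0=0$, $x/0=\infty$ for $x>0$, and $p^{1/p}=1$ for $p=\infty$. The letter $C$
denotes finite constants which do not depend on $n$. For Karamata's theorems and
Potter's bounds we refer to \citet{BGT}.

\section{ID Processes Driven by Null-Recurrent Chains}\label{sec:main}

\subsection{The Setting}
\subsubsection{The chain}
Let $(Z_k)$ be a Harris recurrent Markov chain on $(E,\mathcal E)$ with
$\sigma$-finite invariant measure $\pi$. Let $m=\int P_x\,\pi(dx)$ be its stationary
law on $E^{\mathbb Z_+}$.
\begin{enumerate}[S1.]
\item The chain has an atom $A$ with $\pi(A)=1$; that is, all $x\in A$ have the same
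transition law. We write $P_A$ for the chain started in $A$, and
$T=T_1<T_2<\cdots$ for the times $k\ge1$ with $Z_k\in A$. We set $T_0=0$.
\item $P_A(T>n)$ is regularly varying with index $-\alpha$, where $0<\alpha<1$.
\end{enumerate}
The cycle formula for $\pi$ \citep[Chapter 10]{MT} and its consequence for the
entrance time read
\begin{equation}\label{eq:cycle}
 \pi(\cdot)=E_A\sum_{k=1}^T1\{Z_k\in\cdot\},\qquad m(T=k)=P_A(T\ge k).
\end{equation}
Put $\varphi(s)=E_Ae^{-sT}$ and
\[
 \gamma(r)=\frac1{1-\varphi(1/r)},\qquad\gamma_n=\gamma(n),\qquad
 w_n=\frac n{\gamma_n}.
\]
The function $\gamma\ge1$ is continuous and increasing, and
$\gamma(\beta r)\le\beta\gamma(r)$ for $\beta\ge1$ by concavity of $1-\varphi$.
Karamata's theorems give
\begin{equation}\label{eq:wander}
 \gamma(r)\sim\frac1{\Gamma(1-\alpha)P_A(T>r)},\qquad
 m(T\le r)\sim\frac r{\Gamma(2-\alpha)\gamma(r)} .
\end{equation}

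\subsubsection{The weights}
Let $\rho$ be a L\'evy measure on $\R$.
\begin{enumerate}[M1.]
\item $\sigma^2:=\int z^2\rho(dz)\in(0,\infty)$.
\item For some $p\in(0,\infty)$ and $c_\pm\in[0,\infty)$,
\[
 \lim_{x\to\infty}x^{-p}\log\rho(\pm z>x)=-c_\pm^{-p}\in[-\infty,0).
\]
Alternatively, $\rho$ has bounded support, $p=\infty$, and
$c_\pm=\inf\{x\ge0:\rho(\pm z>x)=0\}$.
\item If $p=1/\alpha$, then $n^\alpha P_A(T>n)$ has a positive finite limit.
\end{enumerate}
Since $c_\pm=0$ is allowed, a mere upper bound $\rho(|z|>x)\le\exp(-x^{p'})$ for
large $x$ implies M2 for every $p<p'$.

\subsubsection{The process $(X_k)$}
Let $f:E\to\R$ be measurable.
\begin{enumerate}[F1.]
\item $f\in L^1(\pi)$ and $\pi(f)=1$.
\item For some $\lambda_0>0$ the function $\bar f=e^{\lambda_0|f|}-1$ is
$\pi$-integrable and
\[
 \sup_{x\in E}E_x\sum_{k=1}^{T\wedge n}\bar f(Z_k)=o(\gamma_n).
\]
\end{enumerate}
The normalizations $\pi(A)=1$ and $\pi(f)=1$ cost nothing as long as $\pi(f)\ne0$.
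For bounded $f$, F2 says only that one excursion is negligible compared with the
whole occupation time.

Let $\Pi$ be a Poisson random measure on $\R\times E^{\mathbb Z_+}$ with intensity
$\mu=\rho\times m$, and define the stationary centered ID process
\[
 X_k=\int z\,f(Z_k)\,d(\Pi-\mu),\qquad k\ge1 .
\]
Let $S_n\in\cC$ be the polygonal path with $S_n(k/n)=X_1+\dots+X_k$, and put
$Y_n=S_n/a_n$ for a normalizing sequence $a_n>0$.

\subsection{The Large and Moderate Deviation Principles}
Define
\[
 q=\frac1{1-\alpha},\qquad\frac1\theta=\frac1p+\frac1q,\qquad
 \kappa=\alpha^\alpha p^{1/p}\theta^{-1/\theta},\qquad
 H_n(\beta)=\beta^{1+1/p}\gamma(n/\beta)\quad(1\le\beta\le n).
\]
Thus $\theta-1$ has the sign of $p-1/\alpha$. One may think of $H_n(\beta)$ as the
largest contribution that one particle can make at probabilistic cost $e^{-\beta}$.
With $g(x)=\int e_2(xz)\rho(dz)\in[0,\infty]$, put
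\[
 I_G(\xi)=\sup_{\psi\in\cT}\Big\{\ip\psi\xi-\frac{\sigma^2}2\cV(\psi)\Big\},\qquad
 \Lambda(\psi)=\int g(\ip\psi\ell)\,\nu(d\ell),\qquad
 J_\pm(\xi)=\frac\kappa{c_\pm}\big\|(\xi')_\pm\big\|_q ,
\]
where $J_\pm(\xi)=\infty$ if $\xi$ is not absolutely continuous. By \eqref{eq:V},
$I_G$ is the rate function of a fractional Brownian motion with Hurst index
$(1+\alpha)/2$.

In both theorems we assume S1--S2, M1--M3 and F1--F2, and that $b_n\to\infty$ and
$b_n/n\to0$.

\begin{theorem}[Light Weights]\label{thm:light}
Let $p\ge1/\alpha$. In each of the following cases $(Y_n)$ satisfies the LDP in
$\cC$ with speed $b_n$ and good rate function $I$.
\begin{enumerate}[(a)]
\item $b_n/w_n\to0$, $a_n=\sqrt{b_nn\gamma_n}$ and $I=I_G$.
\item $b_n=w_n$, $a_n=n$ and $I=\Lambda^*$.
\item $b_n/w_n\to\infty$, $a_n=b_nH_n(\beta_n)/\beta_n$ with
$\beta_n=\log(b_n/w_n)$, and $I=C_\theta(J_++J_-)$. Here
$C_\theta=\theta(\theta-1)^{1/\theta-1}$ for $\theta>1$, and $C_1=1$.
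\end{enumerate}
\end{theorem}

\begin{theorem}[Heavy Weights]\label{thm:heavy}
Let $p<1/\alpha$ and suppose that
\[
 \sqrt{b_nn\gamma_n}\big/a_n\to u\in[0,\infty),\qquad
 H_n(b_n)/a_n\to v\in[0,\infty).
\]
Then $(Y_n)$ satisfies the LDP in $\cC$ with speed $b_n$ and good rate function
\[
 I(\xi)=\inf\big\{I_G(\xi_1)+J_+(\xi_2)^\theta+J_-(\xi_2)^\theta:\
 u\xi_1+v\xi_2=\xi\big\}.
\]
\end{theorem}

The two scales in Theorem \ref{thm:heavy} cross at
$b_n=n^{(1-\alpha)\theta/(2-\theta)+o(1)}$, well before the speed $w_n$. In both
theorems the step process $a_n^{-1}\sum_{k\le nt}X_k$ satisfies the same LDP in the
uniform topology, by Lemma \ref{lem:tight}.

\begin{corollary}[Sharpness of the Threshold]\label{cor}
Let $p<1/\alpha$ and define $b_n$ by $H_n(b_n)=n$. Then
$b_n=n^{(1-\alpha)\theta+o(1)}=o(w_n)$, and $S_n/n$ satisfies the LDP with speed
$b_n$ and rate function $J_+^\theta+J_-^\theta$. If $c_+>0$, then for all $x>0$
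\[
 \log P(X_1+\dots+X_n>xn)\sim-(\kappa x/c_+)^\theta\,b_n .
\]
\end{corollary}

Indeed, Potter's bounds give the order of $b_n$, so Theorem \ref{thm:heavy} applies
with $u=0$ and $v=1$. By H\"older's inequality the cheapest path to a given
endpoint is a straight line. If $1<p<1/\alpha$ and $f$ is bounded, then $X_1$ has all
exponential moments. The non-convex rate function is then entirely due to memory.

\begin{remark}\label{rem:compare}
The hypotheses of \citet[Theorems 4.3 and 4.4]{Gh} imply those of Theorem
\ref{thm:light}(a) and (b), with $p>1/\alpha$. Part (2) of Assumption 4.2 there gives
$\sup_xE_x\exp(\lambda_0\sum_{k\le T}|f(Z_k)|)<\infty$ for some $\lambda_0>0$. Since
$\sum(e^{y_k}-1)\le e^{\sum y_k}-1$ for $y_k\ge0$, the supremum in F2 is then
bounded, and $\pi(\bar f)<\infty$ by \eqref{eq:cycle}. Part (1) forces
$g(s)\le C\exp(k_0|s|^\delta)$ for some $\delta<q$, and Chernoff's bound then gives
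M2 with some $p>1/\alpha$ and $c_\pm=0$. Conditions S3 and F3 of that paper are not
needed.

In these cases $I$ is finite only on absolutely continuous paths, so the LDP
restricts to the paths of bounded variation, as in that paper. To see this, let
$\psi_k$ be uniformly bounded with $\|\psi_k\|_1\to0$. Since
$\int\ip{|\psi_k|}{\ell}d\nu=\|\psi_k\|_1$, dominated convergence gives
$\cV(\psi_k)\to0$ and $\Lambda(\psi_k)\to0$. Hence
$\limsup\ip{\psi_k}\xi\le I(\xi)$ for every such sequence, which forces absolute
continuity.

The rate functions printed in \citet{Gh} differ from ours in their constants and in
the time shift of the test function. For instance, the Gaussian rate must involve
$\int z^2\rho(dz)$ in place of the variance of $X_1$. Our proofs use no result of
that paper.
\end{remark}

\begin{remark}
We do not treat speeds of order $n$, the cases $\alpha\in\{0,1\}$, or the threshold
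$p=1/\alpha$ without M3. Functions with $\pi(f)=0$ have different scales; see
\citet{CD} and \citet{JOS}.
\end{remark}

\section{Proof of Theorems \ref{thm:light} and \ref{thm:heavy}}\label{sec:proofs}

We first derive the theorems from six lemmas, which are stated and proved afterwards.
By Lemma \ref{lem:tight} and L3, it suffices to prove each LDP in $\cX$.

\medskip\noindent\emph{Reduction to positive weights.}
The particles of positive and of negative weight are independent. So
$Y_n=Y_n^+-Y_n^-$, where $Y_n^\pm$ are independent processes of the same type whose
L\'evy measures live on $(0,\infty)$. Suppose the theorems hold for these two. By L4
it remains to identify infimal convolutions. For $I_G$ and $\Lambda^*$ the convolution
is convex and good. Its Legendre transform is the sum of the two transforms, which is
$\sigma^2\cV/2$ or $\Lambda$ (the identity $\Lambda^{**}=\Lambda$ is shown in part (b)
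below). So the convolution is $I_G$ or $\Lambda^*$. For the terms involving $J_\pm$,
note that if $\xi=\eta_1-\eta_2$ with $\eta_1,\eta_2$ absolutely continuous and
nondecreasing, then $\eta_1'\ge(\xi')_+$ and $\eta_2'\ge(\xi')_-$, and both can be
equalities.

From now on $\rho$ lives on $(0,\infty)$ and $c=c_+$. Put
\[
 |\psi|_*=\frac c\kappa\|\psi_+\|_{1/\alpha},\qquad
 J(\xi)=\sup\{\ip\psi\xi:\psi\in\cT,\ |\psi|_*<1\}.
\]
By the duality between $L^{1/\alpha}$ and $L^q$, we have $J=J_+$ on nondecreasing
absolutely continuous paths and $J=\infty$ elsewhere in $\cX$. Call $\eta\in\cC$
\emph{simple} if it is piecewise linear with strictly positive slopes. If $c>0$, every
$\xi$ with $J(\xi)<\infty$ is a uniform limit of simple paths along which $J$ converges
to $J(\xi)$. If $c=0$, only $\xi=0$ has $J(\xi)<\infty$. So lower bounds involving $J$
need to be proved only at $0$ and, when $c>0$, at simple paths.

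\medskip\noindent\emph{Notation.}
Let $F_n\in\cC$ be the polygonal path with $F_n(k/n)=\sum_{j\le k}f(Z_j)$. Put
$h=|f|+1_A$ and
\[
 G_n=\sum_{k=1}^nh(Z_k),\qquad V_n=zG_n,\qquad\Psi_n=z\ip\psi{F_n},\qquad
 dQ_n=\frac{V_n^2}{n\gamma_n}\,d\mu .
\]
Then $\|zF_n\|\le V_n$ and $|\Psi_n|\le\|\psi\|_\infty V_n$. For a set $B$ let
$S_n^B=\int_BzF_n\,d(\Pi-\mu)$. With the constant $C_0$ of Lemma \ref{lem:tail}, let
\[
 B_n(\beta)=\{V_n\le C_0H_n(\beta)\}.
\]
The function $H_n$ is increasing and $H_n(1)=\gamma_n$. By Potter's bounds and M3 there
is $\eps_1\ge0$, with $\eps_1>0$ unless $\theta=1$, such that for
$1\le\beta\le\beta'\le n$
\begin{equation}\label{eq:H}
 \frac{H_n(\beta')}{\beta'}\le C\Big(\frac\beta{\beta'}\Big)^{\eps_1}
 \frac{H_n(\beta)}\beta\quad(\theta\ge1),\qquad
 \frac{H_n(\beta)}\beta\le C\Big(\frac\beta{\beta'}\Big)^{\eps_1}
 \frac{H_n(\beta')}{\beta'}\quad(\theta<1).
\end{equation}
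A sequence of pairs $(n,\beta)$ is \emph{admissible} if $\beta\to\infty$ and
$r:=n/\beta\to\infty$. If $\theta=1$, then $H_n(\beta)\sim\beta\gamma_n$ along admissible
sequences.

We write $b=b_n$ and $\lambda_n=b/a_n$. In all cases $n\gamma_n/a_n^2\to0$; in case (c)
this follows from $a_n\ge b\gamma_n/\beta_n$. By \eqref{eq:mom} below, the compensated
contribution of any thinning of $\Pi$ to a coordinate of $Y_n$ has variance at most
$Cn\gamma_n/a_n^2$. So every such contribution tends to $0$ in probability in $\cX$.

\begin{proof}[Proof of Theorem \ref{thm:light}]
Let $B_n=B_n(\sqrt{nb})$. By \eqref{eq:cut}, $Y_n$ and $S_n^{B_n}/a_n$ are exponentially
equivalent. The scaled cumulant function of the latter is
\[
 \Lambda_n(\psi)=\frac1b\int_{B_n}e_2(\lambda_n\Psi_n)\,d\mu .
\]

\emph{Part (a).} Here $\lambda_n^2/b=1/(n\gamma_n)$ and $\lambda_n\gamma_n\to0$. Since
$|e_2(x)-x^2/2|\le|x|^3e^{|x|}$, Lemma \ref{lem:exp}(a) gives
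\[
 \Big|\Lambda_n(\psi)-\frac1{2n\gamma_n}\int_{B_n}\Psi_n^2\,d\mu\Big|
 \le C\int_{B_n}\lambda_nV_ne^{C\lambda_nV_n}\,dQ_n\to0 .
\]
Lemma \ref{lem:weak} and $Q_n(B_n^c)\to0$ now show that
$\Lambda_n(\psi)\to\sigma^2\cV(\psi)/2$, and L1 applies.

\emph{Part (b).} Here $\lambda_n=1/\gamma_n$. Let $\chi_R(y)=\min\{1,(R+1-\|y\|)_+\}$ and
\[
 \Lambda_R(\psi)=\iint\chi_R(z\ell)\,e_2(z\ip\psi\ell)\,\rho(dz)\nu(d\ell).
\]
Each $\Lambda_R$ is finite, convex and differentiable, so $\Lambda_R^{**}=\Lambda_R$.
Moreover $\Lambda_R\uparrow\Lambda$ as $R\to\infty$. By Lemma \ref{lem:weak},
\begin{equation}\label{eq:LR}
 \frac1{w_n}\int\chi_R(zF_n/\gamma_n)\,e_2(\Psi_n/\gamma_n)\,d\mu\to\Lambda_R(\psi).
\end{equation}

For the lower bound, keep each point of $\Pi$ with probability
$\chi_R(zF_n/\gamma_n)$. By \eqref{eq:LR} and L1, the contribution of the kept points
satisfies the LDP with rate function $\Lambda_R^*$. The contribution of the other points
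is independent of it and tends to $0$ in probability. So the lower bound holds with the
convex function $I_0=\inf_R\Lambda_R^*$, and therefore with its lower semicontinuous
envelope $I_0^{**}$. Since $I_0^*=\sup_R\Lambda_R=\Lambda$, this envelope is
$\Lambda^*$. This also shows that $\Lambda^{**}=\Lambda$.

For the upper bound let $\mathcal D=\cT$ if $\theta>1$, and
$\mathcal D=\{|\psi|_*<1\}$ if $\theta=1$. Let $\psi\in\mathcal D$. The difference between
$\Lambda_n(\psi)$ and the left side of \eqref{eq:LR} is at most
\[
 C_RQ_n(B_n^c)+C\int_{B_n\cap\{V_n>R\gamma_n\}}e^{(\Psi_n)_+/\gamma_n}\,dQ_n
\]
in absolute value. By \eqref{eq:mom}, $Q_n(V_n>R\gamma_n)\le C/R$. Apply H\"older's
inequality, together with Lemma \ref{lem:exp}(a) or (b) for a multiple
$(1+\eps)\psi\in\mathcal D$. This shows that the bound vanishes when $n\to\infty$ and
then $R\to\infty$. Thus $\Lambda_n(\psi)\to\Lambda(\psi)<\infty$, and L2 gives the upper
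bound with $\sup_{\psi\in\mathcal D}\{\ip\psi\xi-\Lambda(\psi)\}$. This supremum is
$\Lambda^*(\xi)$ also when $\theta=1$. Indeed, $\Lambda(\psi)=\infty$ for $|\psi|_*>1$ by
Lemma \ref{lem:exp}(d), and the case $|\psi|_*=1$ is covered by
$\Lambda(t\psi)\le t\Lambda(\psi)$ as $t\uparrow1$.

\emph{Part (c).} Write $\beta=\beta_n$. The sequence $(n,\beta)$ is admissible, and
$\lambda_n=\beta/H_n(\beta)\le\beta/\gamma_n$. If $|\psi|_*<C_\theta$, then Lemma
\ref{lem:exp}(c) gives
\[
 \Lambda_n(\psi)\le C\beta^2e^{-\beta}\int_{B_n}e^{\lambda_n(\Psi_n)_+}\,dQ_n\to0 .
\]
By L2, the upper bound holds with $C_\theta J$.

The lower bound at $0$ holds because $Y_n\to0$ in probability. Let $\xi$ be simple,
$t>0$ and $0<\eps<\|\xi\|$. Put $k=\lceil tb/\beta\rceil$ and
\[
 O_n=\{\|t\,zF_n/H_n(\beta)-\xi\|<\eps\},\qquad
 m_n=w_n\exp\{-\beta(J(\xi/t)^\theta+\eps)\}.
\]
By Lemma \ref{lem:lower}, $\mu(O_n)\ge m_n$ for large $n$. By thinning, split off from
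$\Pi$ a Poisson process $\Pi'$ on $O_n$ with total intensity $m_n$, independent of the
remaining points. We have $kH_n(\beta)/a_n\to t$ and
$m_n/k\le\beta e^{-\beta}/t\to0$. So if $\Pi'$ has exactly $k$ points, its compensated
contribution to $Y_n$ is within $\eps+o(1)$ of $\xi$. The remaining contribution tends to
$0$ in probability. The probability of exactly $k$ points is at least
\[
 e^{-m_n}(m_n/k)^k=\exp\big\{-tb\,\big(t^{-\theta}J(\xi)^\theta+1+\eps+o(1)\big)\big\}.
\]
Let $\eps\to0$ and use $\inf_{t>0}\{t^{1-\theta}J(\xi)^\theta+t\}=C_\theta J(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Let $B_n=B_n(\log^2n)$ and $d=\max(b,\log^3n)$. Decompose
\[
 Y_n=\frac{S_n^{B_n}}{a_n}+\frac{H_n(d)}{a_n}\,W_n-\frac1{a_n}\int_{B_n^c}zF_n\,d\mu,
 \qquad W_n=\frac1{H_n(d)}\int_{B_n^c}zF_n\,d\Pi .
\]
The first two terms are independent. By \eqref{eq:cut}, the last term tends to $0$ and
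$\mu(B_n^c)\to0$.

\emph{Step 1. The small contributions.} By the hypotheses and \eqref{eq:H},
\[
 \lambda_n\gamma_n\le C\min\big\{\sqrt{b/w_n},\,b^{-\eps_1}\big\},
\]
which is bounded by a negative power of $n$. On $B_n$ we have
$V_n\le C\gamma_n(\log n)^{2+2/p}$, so $\lambda_nV_n\to0$ uniformly there. Since
$\lambda_n^2n\gamma_n/b\to u^2$, Lemma \ref{lem:weak} gives
$b^{-1}\int_{B_n}e_2(\lambda_n\Psi_n)\,d\mu\to u^2\sigma^2\cV(\psi)/2$. By L1,
$S_n^{B_n}/a_n$ satisfies the LDP with speed $b$ and rate function
$\inf\{I_G(\xi_1):u\xi_1=\xi\}$.

\emph{Step 2. $W_n$ satisfies the LDP with speed $d$ and rate function $J^\theta$.}
The lower bound at $0$ holds because $\mu(B_n^c)\to0$. For simple $\eta$ and
$0<\eps<\|\eta\|$, the set $O_n=\{\|zF_n/H_n(d)-\eta\|<\eps\}$ lies in $B_n^c$ for large
$n$, by \eqref{eq:H}. With probability $e^{-\mu(B_n^c)}\mu(O_n)$ there is exactly one
point in $B_n^c$ and it lies in $O_n$. Lemma \ref{lem:lower} gives the lower bound at
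$\eta$.

By L2 and the definition of $J$, the upper bound follows once we show that for
$\psi\in\cT$ and $x>0$
\begin{equation}\label{eq:half}
 \limsup_{n\to\infty}\frac1d\log P(\ip\psi{W_n}\ge x)\le-(x/|\psi|_*)^\theta .
\end{equation}
Fix $0<t<(x/|\psi|_*)^\theta$ and let $\phi(y)=t\min(y_+/x,1)$. This function is
nondecreasing and subadditive. Writing $y_n=\Psi_n/H_n(d)$, we get from Chebyshev's
inequality
\[
 P(\ip\psi{W_n}\ge x)\le\exp\Big\{-td+\int_{B_n^c}e^{d\phi(y_n)}\,d\mu\Big\}.
\]
We show that the integral tends to $0$. By \eqref{eq:H}, there is $\delta\in(0,1)$ such
that $d\phi(y_n)\le\beta/2$ on $B_n(\beta)$ whenever $1\le\beta\le\delta d$. Split the
domain of integration into three parts.
\begin{enumerate}[(i)]
\item On $B_n(\delta d)\setminus B_n$, slice according to the integer part of $\beta$ and
use \eqref{eq:cut}. The contribution is at most
$Cw_n\sum_{j\ge\log^2n-1}e^{-j/2}\to0$.
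\item On $B_n(\delta d)^c\cap\{\phi(y_n)\le\delta/2\}$, the contribution is at most
$Cw_ne^{-\delta d/2}\to0$.
\item On the rest we have $y_n\ge y_0:=\delta x/(2t)$ and $\mu\le w_nQ_n$. This part is
empty unless $y_0<x$. As $\theta<1$, we have
$\phi(y)\le t(y/x)^\theta<(y/|\psi|_*)^\theta$ on $[y_0,x]$. Hence $[y_0,\infty)$ can be
divided into finitely many intervals, the last being $[x,\infty)$, such that on each one
$\sup\phi<(y'/|\psi|_*)^\theta$, where $y'$ is its left endpoint. By Lemma
\ref{lem:tail}(b) and $\log w_n=o(d)$, each interval contributes $o(1)$.
\end{enumerate}
This proves \eqref{eq:half}.

\emph{Step 3.} Since $H_n(\log^3n)=o(\sqrt{n\gamma_n})$, we have $H_n(d)/a_n\to v$. If
$v>0$, then $d=b$ for large $n$, and the middle term is exponentially equivalent to
$vW_n$. If $v=0$, the middle term is exponentially equivalent to $0$ at speed $d$, hence
at speed $b$. In both cases L4 completes the proof.
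\end{proof}

We turn to the lemmas. Let $N_k=\sum_{j=1}^k1_A(Z_j)$ and
$D_n=\max_{k\le n}\big|\sum_{j=1}^kf(Z_j)-N_k\big|\le G_n$.

\begin{lemma}\label{lem:one}
\begin{enumerate}[(a)]
\item There is $\eps_0>0$ such that for all $n\ge1$, $r\ge1$ and $1\le\beta\le n$,
\[
 \sup_xE_xe^{\eps_0G_n/\gamma(r)}\le2^{1+n/r},\qquad
 \int\big(e^{\eps_0G_n/\gamma(n/\beta)}-1\big)\,dm\le Cw_n\beta2^\beta .
\]
In particular, taking $\beta=1$,
\begin{equation}\label{eq:mom}
 \int G_n^j\,dm\le C_jw_n\gamma_n^j,\qquad j\ge1 .
\end{equation}
\item $\sup_xP_x(D_n>\eps\gamma_n)\to0$ for every $\eps>0$. Along admissible sequences,
$\sup_xE_xe^{\lambda D_n/\gamma(r)}=e^{o(\beta)}$ for every $\lambda>0$.
\item Along admissible sequences, for every $\psi\in\cT$,
\[
 \int\big(e^{\ip\psi{F_n}/\gamma(r)}-1\big)_+\,dm\le
 w_n\exp\Big\{\beta\int_0^1\psi_+^{1/\alpha}\,dt+o(\beta)\Big\}.
\]
\end{enumerate}
\end{lemma}
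\begin{proof}
(a) For every $x$ and $s>0$,
\begin{equation}\label{eq:ren}
 P_x(N_k>j)\le P_A(T_j\le k)\le e^{sk}\varphi(s)^j .
\end{equation}
Taking $s=1/n$ gives $E_xN_n\le e\gamma_n$. Let
$\bar h=e^{\lambda_0h}-1\le e^{\lambda_0}(\bar f+1_A)$. Split the path into excursions,
using F2 for the first and \eqref{eq:cycle} for the others. We obtain
$\sup_xE_x\sum_{k\le n}\bar h(Z_k)\le C\gamma_n$.

For $\eps_0\le\lambda_0$, convexity gives
$u:=e^{\eps_0h/\gamma(r)}-1\le\eps_0\bar h/(\lambda_0\gamma(r))$. So for small $\eps_0$ we
have $\sup_xE_x\sum_{k\le\lceil r\rceil}u(Z_k)\le1/2$ for all $r\ge1$. Expanding the
product and using the Markov property (Khasminskii's argument), we get
$E_x\prod_{k\le\lceil r\rceil}(1+u(Z_k))\le2$. The first bound follows by cutting $[1,n]$
into blocks of length $\lceil r\rceil$. For the second, integrate the identity
\begin{equation}\label{eq:tel}
 e^{y_1+\dots+y_n}-1=\sum_{i=1}^n(e^{y_i}-1)\,e^{y_{i+1}+\dots+y_n}
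\end{equation}
with $y_k=\eps_0h(Z_k)/\gamma(r)$ and $r=n/\beta$. Stationarity and the Markov property
give the bound $n\pi(u)2^{1+\beta}$, and $n\pi(u)\le Cn/\gamma(r)\le C\beta w_n$.

(b) The variable $D_n$ is at most $G_{T\wedge n}$ plus the value of $D_n$ on the path
after time $T$. By F2, $\sup_xE_xG_{T\wedge n}=o(\gamma_n)$. Under $P_A$, the strong law
for excursions and $\pi(f)=1$ give $D_n/N_n\to0$ almost surely, while
$E_AN_n\le e\gamma_n$. This proves the first claim.

Given $\lambda$, choose $\delta>0$ such that
$\eps_0/\gamma(\delta r)\ge2\lambda/\gamma(r)$ for large $r$. By (a),
$e^{\lambda D_{\lceil r\rceil}/\gamma(r)}$ is bounded in $L^2(P_x)$, uniformly in $x$ and
large $r$. By the first claim,
$\sup_xE_xe^{\lambda D_{\lceil r\rceil}/\gamma(r)}\to1$. Since $D_n$ is at most the sum of
the corresponding quantities over at most $1+\beta$ blocks, the second claim follows.

(c) Let $\lambda\ge0$ and $s>\lambda^{1/\alpha}$. We have
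$\gamma(r)\log\varphi(s/r)\to-s^\alpha$. Summing a geometric series in \eqref{eq:ren},
we get for large $r$ and all $k$
\begin{equation}\label{eq:Nexp}
 \sup_xE_xe^{\lambda N_k/\gamma(r)}\le
 1+\big(e^{\lambda/\gamma(r)}-1\big)e^{sk/r}
 \sum_{j\ge0}e^{\lambda j/\gamma(r)}\varphi(s/r)^j\le Ce^{sk/r}.
\end{equation}
Now $\ip\psi{F_n}=\sum_k\psi_kf(Z_k)$, where $\psi_k$ is the mean of $\psi$ over
$((k-1)/n,k/n]$. The sequence $(\psi_k)$ consists of a bounded number of constant
stretches. So, uniformly in $0\le i\le n$,
\[
 \sum_{k=1}^{n-i}\psi_{i+k}f(Z_k)\le\sum_{k=1}^{n-i}(\psi_{i+k})_+1_A(Z_k)+CD_n .
\]
Apply \eqref{eq:Nexp} on each stretch, and remove $D_n$ by (b) and H\"older's inequality
with exponent close to $1$. This gives
\[
 \max_i\sup_xE_x\exp\Big\{\frac1{\gamma(r)}\sum_{k=1}^{n-i}\psi_{i+k}f(Z_k)\Big\}
 \le\exp\Big\{\beta\int_0^1\psi_+^{1/\alpha}\,dt+o(\beta)\Big\}.
\]
Finally use \eqref{eq:tel} with $y_k=\psi_kf(Z_k)/\gamma(r)$, for which
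$(e^{y_k}-1)_+\le C\bar f(Z_k)/\gamma(r)$ when $r$ is large.
\end{proof}

\begin{lemma}\label{lem:weak}
If $\Phi:\cC\to\R$ is continuous and $|\Phi(y)|\le C\|y\|^2$, then
\[
 \frac1{w_n}\int\Phi(zF_n/\gamma_n)\,d\mu\to\iint\Phi(z\ell)\,\rho(dz)\nu(d\ell).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mom}, M1 and dominated convergence, it suffices to treat a fixed $z$.
Expanding the square and using F2,
\[
 \int G_{T\wedge n}^2\,dm\le n\pi(h^2)+2n\pi(h)\sup_xE_xG_{T\wedge n}
 =o(w_n\gamma_n^2).
\]
So the set $\{T>n\}$ contributes $o(1)$, and on $\{T\le n\}$ the part of
$F_n/\gamma_n$ up to time $T$ is negligible in $w_n^{-1}m$-measure. By
\eqref{eq:wander}, the image of $w_n^{-1}m(\cdot\cap\{T\le n\})$ under $T/n$ converges
weakly to $x^{-\alpha}dx/\Gamma(1-\alpha)$ on $[0,1]$.

Given $T$, the path after time $T$ has law $P_A$. Under $P_A$, the process
$T_{\lfloor x\gamma_n\rfloor}/n$ converges to the subordinator with exponent $s^\alpha$.
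Hence $N_{\lfloor nt\rfloor}/\gamma_n$ converges weakly to $U$ in the uniform topology
\citep{Bi}, and so does $F_n/\gamma_n$, by Lemma \ref{lem:one}(b). Thus the image of
$w_n^{-1}m(\cdot\cap\{T\le n\})$ under $F_n/\gamma_n$ converges weakly to $\nu$. The bound
\eqref{eq:mom} with $j=3$ supplies uniform integrability.
\end{proof}

The next two lemmas use the constant $j_\alpha=(1-\alpha)\alpha^{\alpha q}$ and two
elementary identities, valid for $y>0$ and $c>0$:
\begin{equation}\label{eq:opt}
 \sup_{s>0}\{ys^\alpha-s\}=j_\alpha y^q,\qquad
 \min_{u>0}\big\{(u/c)^p+j_\alpha(y/u)^q\big\}=(\kappa y/c)^\theta .
\end{equation}
For $p=\infty$, the second is read with $u=c$ and with the first summand equal to $0$.

\begin{lemma}\label{lem:tail}
\begin{enumerate}[(a)]
\item The measures $Q_n$ have bounded mass. There is $C_0\ge1$ such that for
$1\le\beta\le n$
\begin{equation}\label{eq:cut}
 Q_n(B_n(\beta)^c)\le Ce^{-\beta},\qquad\mu(B_n(\beta)^c)\le Cw_ne^{-\beta},\qquad
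 \int_{B_n(\beta)^c}V_n\,d\mu\le Cne^{-\beta}.
\end{equation}
If $\lambda>0$, $1\le\beta^*\le n$, and $\lambda C_0H_n(\beta)\le\beta/2+x$ for all
$\beta\in[1,\beta^*]$, then
\begin{equation}\label{eq:slice}
 \int_{B_n(\beta^*)}e^{\lambda V_n}\,dQ_n\le Ce^x ,
\end{equation}
with $C$ independent of $\lambda$, $\beta^*$ and $x$.
\item Along admissible sequences, for $\psi\in\cT$ and $x>0$,
\[
 \limsup\frac1\beta\log Q_n\big(\Psi_n\ge xH_n(\beta)\big)\le-(x/|\psi|_*)^\theta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The measure $Q_n$ is the product of $\hat\rho=z^2\rho$ and
$\hat m_n=(n\gamma_n)^{-1}G_n^2\,m$. The first is finite and has the same logarithmic tail
as $\rho$. The second has bounded mass by \eqref{eq:mom}. H\"older's inequality and
\eqref{eq:mom} also give, for $0<\eps<1$ and every set $B$,
\begin{equation}\label{eq:hat}
 \hat m_n(B)\le C_\eps\big(m(B)/w_n\big)^{1-\eps}.
\end{equation}

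(a) For large $C_1$, Lemma \ref{lem:one}(a) gives
$m(G_n>C_1\beta\gamma(n/\beta))\le Cw_ne^{-2\beta}$, and M2 gives
$\hat\rho(z>C_1\beta^{1/p})\le Ce^{-\beta}$. With \eqref{eq:hat}, this proves the first
bound in \eqref{eq:cut} for $C_0=C_1^2$. The other two follow because $V_n\ge\gamma_n$ on
$B_n(\beta)^c$. For \eqref{eq:slice}, the set $B_n(1)$ contributes at most $Ce^x$, and the
slice $B_n((j+1)\wedge\beta^*)\setminus B_n(j)$ contributes at most $Ce^{x+(j+1)/2-j}$.

(b) Put $\tilde z=z\beta^{-1/p}$ and $\tilde y=\ip\psi{F_n}/(\beta\gamma(r))$, so that the
event in question is $\{\tilde z\tilde y\ge x\}$. Apply Lemma \ref{lem:one}(c) to the
positive multiples of $\psi$, and use Chebyshev's inequality, \eqref{eq:opt} and
\eqref{eq:hat}. For $y>0$ we get
\[
 \limsup\frac1\beta\log\hat m_n(\tilde y\ge y)\le
 -j_\alpha\big(y/\|\psi_+\|_{1/\alpha}\big)^q .
\]
If $p=\infty$, then $\tilde z\le c$ and we are done. Otherwise
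$\limsup\beta^{-1}\log\hat\rho(\tilde z\ge u)\le-(u/c)^p$ for $u>0$. For a grid $(u_i)$
in $[x/L,L]$, the event is covered by $\{\tilde z\ge L\}$, $\{\tilde y\ge L\}$ and the
sets $\{\tilde z\ge u_i,\ \tilde y\ge x/u_{i+1}\}$. Refine the grid, let $L\to\infty$,
and use \eqref{eq:opt}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $c>0$, let $\eta$ be simple, and let $\eps>0$. Along admissible sequences,
\[
 \liminf\frac1\beta\log\Big[\frac1{w_n}\,
 \mu\big(\|zF_n/H_n(\beta)-\eta\|<\eps\big)\Big]\ge-J(\eta)^\theta .
\]
\end{lemma}
\begin{proof}
Let $u$ be the minimizer in \eqref{eq:opt} for $y=\|\eta'\|_q$, and let $\ell=\eta/u$.
By M2, $\rho(|z\beta^{-1/p}-u|<\eps)\ge\exp\{-\beta(u/c)^p+o(\beta)\}$ for every
$\eps>0$. For $p=\infty$ the left side is a positive constant. So it suffices to prove,
for every $\eps>0$, that
\begin{equation}\label{eq:tube}
 m\big(\|F_n/(\beta\gamma(r))-\ell\|<\eps\big)\ge
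 w_n\exp\{-\beta j_\alpha\|\ell'\|_q^q+o(\beta)\}.
\end{equation}

We first work under $P_A$. Let $y,t>0$ and $k\sim yt\beta\gamma(r)$. For all $s>0$,
\[
 \beta^{-1}\log E_Ae^{-s\beta T_k/n}=k\beta^{-1}\log\varphi(s/r)\to-yts^\alpha .
\]
Choose $s$ with $\alpha ys^{\alpha-1}=1$ and tilt $P_A$ by $e^{-s\beta T_k/n}$. The limit
above is differentiable at $s$ with derivative $-t$, so Chebyshev's inequality shows that
$T_k/n\to t$ in probability under the tilted laws. Undoing the tilt and using
\eqref{eq:opt}, we get for every $\delta'>0$
\[
 P_A(|T_k/n-t|<\delta')\ge\exp\{-\beta tj_\alpha y^q+o(\beta)\}.
\]

Continue $\ell$ linearly to $[0,1+\delta]$. Take a partition $(t_i)$ of this interval
which contains the break points of $\ell$, and put
$k_i=\lfloor\ell(t_i)\beta\gamma(r)\rfloor$. The differences $T_{k_i}-T_{k_{i-1}}$ are
independent, and the last display applies to each. Suppose each is within $\delta'n$ of
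$n(t_i-t_{i-1})$. If the partition is fine and $\delta'$ is small, monotonicity puts
$N_{\lfloor nt\rfloor}/(\beta\gamma(r))$ within $\eps/4$ of $\ell$ on $[0,1]$. By Lemma
\ref{lem:one}(b), $P_A(D_n>\eps\beta\gamma(r)/4)$ is superexponentially small at speed
$\beta$. Letting $\delta\to0$, we conclude that
\[
 P_A\big(\|F_n/(\beta\gamma(r))-\ell\|<2\eps/3\big)\ge
 \exp\{-\beta j_\alpha\|\ell'\|_q^q+o(\beta)\}.
\]

By Markov's inequality,
$m(G_{\lfloor r\rfloor}>\sqrt\beta\,\gamma(r))\le r\pi(h)/(\sqrt\beta\,\gamma(r))$. With
\eqref{eq:wander}, this gives for large $n$
\[
 m\big(T\le r,\ G_T\le\sqrt\beta\,\gamma(r)\big)\ge\frac r{C\gamma(r)}\ge\frac{w_n}{C\beta}.
\]
On this set, the initial piece and the delay by $T\le n/\beta$ change the distance between
$F_n/(\beta\gamma(r))$ and $\ell$ by $O(\beta^{-1/2})$ at most. The strong Markov property
at $T$ now yields \eqref{eq:tube}.
\end{proof}

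\begin{lemma}\label{lem:exp}
Let $\theta\ge1$ and $B_n=B_n(\sqrt{nb_n})$.
\begin{enumerate}[(a)]
\item $\limsup_n\int_{B_n}e^{\eps V_n/\gamma_n}\,dQ_n<\infty$ for small $\eps>0$, and for
all $\eps>0$ if $\theta>1$.
\item If $\theta=1$ and $|\psi|_*<1$, then
$\limsup_n\int_{B_n}e^{(\Psi_n)_+/\gamma_n}\,dQ_n<\infty$.
\item If $|\psi|_*<C_\theta$ and $(n,\beta)$ is admissible, then
$\limsup\beta^{-1}\log\int_{B_n}e^{\beta(\Psi_n)_+/H_n(\beta)}\,dQ_n<1$.
\item If $\theta=1$ and $|\psi|_*>1$, then $\Lambda(\psi)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:H}, $H_n(\beta)\le C\gamma_n\beta^{1-\eps_1}$. Apply \eqref{eq:slice}.

(b) Choose $1<t<1/|\psi|_*$. There is $\beta_0$ such that
$Q_n(\Psi_n\ge\beta\gamma_n)\le e^{-t\beta}$ whenever $\beta_0\le\beta\le n/\beta_0$.
Otherwise some admissible sequence, along which $H_n(\beta)\sim\beta\gamma_n$, would
violate Lemma \ref{lem:tail}(b). On $B_n$ we have
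$|\Psi_n|/\gamma_n\le C\sqrt{nb_n}=o(n)$. So this tail bound covers the whole range of
integration beyond $\beta_0$, and (b) follows.

(c) For $\theta=1$, apply (b) to $(1+\eps)\psi$. Let $\theta>1$. By \eqref{eq:H}, for each
$L$ there is $C_L$ such that $L\beta H_n(\beta')/H_n(\beta)\le\beta'/2+C_L\beta$ for all
$\beta'\in[1,n]$. Hence \eqref{eq:slice} gives
$\int_{B_n}e^{2\beta|\Psi_n|/H_n(\beta)}\,dQ_n\le e^{C\beta}$. So the set
$\{\Psi_n>L'H_n(\beta)\}$ is negligible when $L'$ is large. Divide $[0,L']$ into short
intervals and use Lemma \ref{lem:tail}(b). The upper limit in (c) is then at most
\[
 \sup_{x\ge0}\big\{x-(x/|\psi|_*)^\theta\big\}
 =(\theta-1)\big(|\psi|_*/\theta\big)^{\theta/(\theta-1)},
\]
which is less than $1$ exactly when $|\psi|_*<C_\theta$.

(d) By duality there are a simple $\eta$ and numbers $t,x,x'$ with
$J(\eta)<t<x<x'<\ip\psi\eta$. We claim that
$(\rho\times\nu)(z\ip\psi\ell\ge x\beta)\ge e^{-t\beta}$ for all large $\beta$. Suppose
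this fails along $\beta_j\to\infty$. Apply Lemma \ref{lem:weak} to a continuous function
lying between the indicators of $\{\ip\psi y\ge x'\beta_j\}$ and
$\{\ip\psi y\ge x\beta_j\}$. We find $n_j\ge j\beta_j$ with
$\mu(\Psi_{n_j}\ge x'\beta_j\gamma_{n_j})<w_{n_j}e^{-t\beta_j}$. The sequence
$(n_j,\beta_j)$ is admissible, so this contradicts Lemma \ref{lem:lower}. The claim gives
$\Lambda(\psi)\ge e_2(x\beta)e^{-t\beta}\to\infty$.
\end{proof}

\begin{lemma}\label{lem:tight}
Under the conditions of either theorem, for every $\eps>0$,
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\frac1{b_n}\log
 P\Big(\sup_{|t-s|\le\delta}|Y_n(t)-Y_n(s)|>\eps\Big)=-\infty .
\]
Consequently $(Y_n)$ is exponentially tight in $\cC$ and exponentially equivalent to the
step process.
\end{lemma}
\begin{proof}
Fix $M\ge1$ and let $k=\lceil\delta n\rceil$. By stationarity and a union bound over at
most $1+1/\delta$ blocks, it suffices to show that for small $\delta$ and large $n$
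\begin{equation}\label{eq:max}
 P(\|S_k\|>\eps a_n)\le Ce^{-Mb}.
\end{equation}
Put $\beta^*=Mb+\log n$, which is less than $k$ for large $n$. Let $x_n=\beta_n$ in case
(c) of Theorem \ref{thm:light}, and $x_n=0$ in all other cases. We claim that, with $C$
independent of $\delta$,
\begin{equation}\label{eq:two}
 \lambda_nH_n(\beta)\le C(\beta+x_n)\quad(1\le\beta\le\beta^*),\qquad
 \lambda_n^2\,n\gamma_n\,e^{x_n/2}\le Cb .
\end{equation}

Outside case (c), the second bound says that $bn\gamma_n\le Ca_n^2$, which holds by
assumption. In case (c) its left side is at most $w_nx_n^2e^{x_n/2}\le Cb$.

In cases (a) and (b), the first bound follows from $H_n(\beta)\le C\beta\gamma_n$ and
$\lambda_n\gamma_n\le1$. In case (c) it follows from monotonicity for $\beta\le x_n$, and
from \eqref{eq:H} for $\beta\ge x_n$. In Theorem \ref{thm:heavy} with $b\ge\log n$, we have
$H_n(\beta)/\beta\le CH_n(\beta^*)/\beta^*\le CH_n(b)/b\le C/\lambda_n$. With $b<\log n$,
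we have $\lambda_nH_n(\beta^*)\le C(\log n)^Cw_n^{-1/2}$. This proves \eqref{eq:two}.

Let $\lambda=2(M+1)\lambda_n/\eps$. Potter's bounds give
$H_k(\beta)\le C\delta^{\alpha/2}H_n(\beta)$ for $1\le\beta\le k$. So if $\delta$ is small,
then $\lambda C_0H_k(\beta)\le(\beta+x_n)/2$ on $[1,\beta^*]$. Let $B=B_k(\beta^*)$. By
\eqref{eq:slice} and \eqref{eq:two}, after decreasing $\delta$ if necessary,
\[
 \int_Be_2(\lambda V_k)\,d\mu\le C\lambda^2k\gamma_ke^{x_n/2}\le C\delta b\le b .
\]
Lemma \ref{lem:conc} now gives
$P(\|S_k^B\|>E\|S_k^B\|+\eps a_n/2)\le e^{-Mb}$.

An increment of $S_k^B$ over $j$ steps has variance at most
$\sigma^2\int G_j^2\,dm\le Cj\gamma_j$. Every initial segment of $[1,k]$ is a union of
dyadic blocks of distinct lengths, so
\[
 E\|S_k^B\|\le\sum_{2^i\le k}\big(k2^{-i}\cdot C2^i\gamma(2^i)\big)^{1/2}
 \le C\sqrt{k\gamma_k}=o(a_n).
\]
Finally, by \eqref{eq:cut}, $\Pi$ has a point in $B^c$ with probability at most
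$Ce^{-Mb}$, and the compensator over $B^c$ has norm at most $C$. This proves
\eqref{eq:max}. Exponential tightness follows by the Arzel\`a--Ascoli theorem. The
distance between $Y_n$ and the step process is at most the modulus of continuity of $Y_n$
at $1/n$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Random walks on $\mathbb Z$]
Let $(Z_k)$ be an irreducible random walk satisfying S2, with $A=\{0\}$ and $\pi$ the
counting measure. Every summable $f$ satisfies F2. Indeed, $\bar f\le C|f|$. The expected
number of visits to $y$ up to time $T\wedge n$ is at most $\min(C_y,1+e\gamma_n)$,
uniformly in the starting point, where $C_y<\infty$ by irreducibility. Dominated
convergence gives F2.

For the simple random walk, $\alpha=1/2$, $\gamma_n\sim\sqrt{n/2}$ and
$w_n\sim\sqrt{2n}$. Let $\sum_yf(y)=1$. Gaussian weights lie exactly at the threshold. If
$\rho$ is the standard normal law, then \eqref{eq:V} gives
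\[
 \Lambda(\lambda1_{(0,1]})=\frac2{\sqrt\pi}
 \Big(\frac{\operatorname{artanh}(\sqrt2\lambda)}{\sqrt2\lambda}-1\Big),
 \qquad|\lambda|<1/\sqrt2,
\]
and this function is infinite elsewhere. By Theorem \ref{thm:light}(b) and contraction,
its Legendre transform is the rate function of $S_n(1)/n$ at speed $\sqrt{2n}$.

The gamma random measure, with $\rho(dz)=z^{-1}e^{-z}dz$ on $(0,\infty)$, lies below the
threshold. Here $p=c_+=\sigma^2=1$, $\theta=2/3$ and $H_n(b)\sim b^{3/2}\sqrt{n/2}$. With
$K=3\sqrt{2\pi}/16$, Theorem \ref{thm:heavy} gives
\[
 -\log P(S_n(1)>y_n)\sim
 \begin{cases}
 Ky_n^2n^{-3/2},&n^{3/4}\ll y_n\ll n^{7/8},\\[2pt]
 n^{1/4}\min\limits_{0\le y\le x}\big\{K(x-y)^2+\tfrac32y^{2/3}\big\},
 &y_n=xn^{7/8},\ x>0,\\[2pt]
 \tfrac32\,(y_n^2/n)^{1/3},&n^{7/8}\ll y_n\ll n^2 .
 \end{cases}
\]
\end{example}

\begin{example}[Occupation times of unweighted particles]
Let $E$ be countable, let $A$ be a single state, and suppose that $n^\alpha P_A(T>n)$ has
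a positive finite limit. Every finitely supported $f$ satisfies F2, and we take
$\pi(f)=1$. Let $\rho=\delta_1$, so that $p=\infty$, $\theta=q$ and $C_\theta\kappa=1$. At
speed $w_n$, the rate function of $S_n(1)/n$ is the Legendre transform of
$\sum_{k\ge2}\lambda^k/\Gamma(2+(k-1)\alpha)$.

Now let $x_n\to\infty$ with $x_n(\log x_n)^\alpha=o(\gamma_n)$. By Theorem
\ref{thm:light}(c), $S_n/(nx_n)$ satisfies the LDP with speed $w_nx_n(\log x_n)^\alpha$.
The rate function is $\|\xi'\|_{1/(1-\alpha)}$ on nondecreasing absolutely continuous
paths, and it is infinite elsewhere. In particular,
\[
 \log P(S_n(1)>nx_n)\sim-w_nx_n(\log x_n)^\alpha .
\]
\end{example}

\begin{thebibliography}{99}\small
\bibitem[Bazhba et~al.(2020)]{BBRZ} Bazhba, M., Blanchet, J., Rhee, C.-H. and Zwart, B.
(2020). Sample path large deviations for L\'evy processes and random walks with Weibull
increments. \emph{Ann. Appl. Probab.} 30. arXiv:1710.04013.
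\bibitem[Benois(1996)]{Be} Benois, O. (1996). Large deviations for the occupation times
of independent particle systems. \emph{Ann. Appl. Probab.} 6, 269--296.
\bibitem[Bingham(1971)]{Bi} Bingham, N.~H. (1971). Limit theorems for occupation times of
Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 17, 1--22.
\bibitem[Bingham et~al.(1987)]{BGT} Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L.
(1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem[Brosset et~al.(2022)]{BKLP} Brosset, F., Klein, T., Lagnoux, A. and Petit, P.
(2022). Large deviations at the transition for sums of Weibull-like random variables.
\emph{S\'eminaire de Probabilit\'es LI}. arXiv:2007.08164.
\bibitem[Chen(2001)]{Ch} Chen, X. (2001). Moderate deviations for Markovian occupation
times. \emph{Stochastic Process. Appl.} 94, 51--70.
\bibitem[Chen and Guillin(2004)]{ChG} Chen, X. and Guillin, A. (2004). The functional
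moderate deviations for Harris recurrent Markov chains and applications. \emph{Ann. Inst.
H. Poincar\'e Probab. Statist.} 40, 89--124.
\bibitem[Cox and Durrett(1990)]{CD} Cox, J.~T. and Durrett, R. (1990). Large deviations
for independent random walks. \emph{Probab. Theory Related Fields} 84, 67--82.
\bibitem[Cox and Griffeath(1984)]{CG} Cox, J.~T. and Griffeath, D. (1984). Large
deviations for Poisson systems of independent random walks. \emph{Z. Wahrsch. Verw.
Gebiete} 66, 543--558.
\bibitem[Dembo and Zeitouni(1998)]{DZ} Dembo, A. and Zeitouni, O. (1998). \emph{Large
Deviations Techniques and Applications}, 2nd ed. Springer.
\bibitem[Gantert et~al.(2006)]{GHK} Gantert, N., van der Hofstad, R. and K\"onig, W.
(2006). Deviations of a random walk in a random scenery with stretched exponential tails.
\emph{Stochastic Process. Appl.} 116, 480--492.
\bibitem[Gantert et~al.(2026)]{GPT} Gantert, N., Prochno, J. and Tuchel, P. (2026). Large
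deviations for sums of multivariate stretched-exponential random variables: the
few-big-jumps principle. arXiv:2602.01168.
\bibitem[Gantert and Zeitouni(1998)]{GZ} Gantert, N. and Zeitouni, O. (1998). Large and
moderate deviations for the local time of a recurrent Markov chain on $\mathbb Z^2$.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34, 687--704.
\bibitem[Ghosh(2010)]{Gh} Ghosh, S. (2010). A functional large and moderate deviation
principle for infinitely divisible processes driven by null-recurrent Markov chains.
arXiv:1010.4313.
\bibitem[Jung et~al.(2017)]{JOS} Jung, P., Owada, T. and Samorodnitsky, G. (2017).
Functional central limit theorem for a class of negatively dependent heavy-tailed
stationary infinitely divisible processes generated by conservative flows. \emph{Ann.
Probab.} 45. arXiv:1504.00935.
\bibitem[Last and Penrose(2011)]{LP} Last, G. and Penrose, M.~D. (2011). Martingale
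representation for Poisson processes with applications to minimal variance hedging.
\emph{Stochastic Process. Appl.} 121, 1588--1606.
\bibitem[Lee(1989)]{Lee} Lee, T.-Y. (1989). Large deviations for systems of
noninteracting recurrent particles. \emph{Ann. Probab.} 17, 46--57.
\bibitem[Meyn and Tweedie(1993)]{MT} Meyn, S.~P. and Tweedie, R.~L. (1993). \emph{Markov
Chains and Stochastic Stability}. Springer.
\bibitem[Nagaev(1969)]{Na} Nagaev, A.~V. (1969). Integral limit theorems taking large
deviations into account when Cram\'er's condition does not hold, I and II. \emph{Theory
Probab. Appl.} 14.
\bibitem[Owada and Samorodnitsky(2015)]{OS} Owada, T. and Samorodnitsky, G. (2015).
Functional central limit theorem for heavy tailed stationary infinitely divisible
processes generated by conservative flows. \emph{Ann. Probab.} 43, 240--285.
\bibitem[Pinelis and Sakhanenko(1986)]{PS} Pinelis, I.~F. and Sakhanenko, A.~I. (1986).
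Remarks on inequalities for large deviation probabilities. \emph{Theory Probab. Appl.}
30, 143--148.
\bibitem[Seo and Tsunoda(2026)]{ST} Seo, I. and Tsunoda, K. (2026). Large deviations for
additive functionals of one-dimensional zero-range processes. arXiv:2610.12814.
\end{thebibliography}
\end{document}
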